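\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\qed}{\hfill $\Box$}
\title{An elementary proof of Chebyshev's bias\\
for integers with restricted prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $N(x;d,a)$ count the integers up to $x$ that are composed of
primes $p\equiv a \pmod d$. Moree proved that both $N(x;3,2)$ and $N(x;4,3)$
are at least as large as both $N(x;3,1)$ and $N(x;4,1)$, for every $x$. We
give a short self-contained proof. Two of the four inequalities follow at once
from a convolution identity, and the other two by induction on $x$. The only
estimate for primes that we use is ${\rm lcm}(1,\ldots,n)\ge 2^{n-1}$, and the
induction is started by listing some integers below $100$.
\end{abstract}

\section{Introduction}
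Chebyshev noticed in 1853 that the primes $p\equiv 3\pmod 4$ tend to outnumber
the primes $p\equiv 1\pmod 4$. Modulo $3$ the non-residue is favoured in the
same way. By the work of Littlewood \cite{littlewood}, the lead in either race
nevertheless changes hands infinitely often. Moree \cite{moree} discovered
that it never does so if the primes are replaced by the integers they
generate. Let $N(x;d,a)$ be the number of positive integers $n\le x$,
including $n=1$, that have no prime divisor outside the class $a \pmod d$.

\begin{Thm}\label{main} {\rm (Moree \cite[Theorem 2]{moree}).}
For every $x$ we have
$$\min\{N(x;3,2),\,N(x;4,3)\}\ge \max\{N(x;3,1),\,N(x;4,1)\}.$$
\end{Thm}

In \cite{moree} each competitor is estimated separately. This requires
effective asymptotics for sums of multiplicative functions, numerical values
of the constants in them, explicit counts of squarefree numbers, the prime
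number estimates of Rosser and Schoenfeld \cite{rosser} and of Ramar\'e and
Rumely \cite{ramare}, and a machine verification going beyond $10^6$. Moree
and te Riele \cite{hexagonal} refined the method in order to compare the
integers of the form $X^2+Y^2$ with those of the form $X^2+3Y^2$. They also
showed that an identity of Selberg can in principle replace computational
prime number theory in that problem, though at the price of a very large
computation. See \cite{survey} for a survey. We know of no earlier proof of
Theorem \ref{main} other than the one in \cite{moree}.

The proof given here compares the counting functions without estimating any of
them, and it can be checked by hand. In Section \ref{same} we use the periodic
partial sums of a character to place a function $M_{h_d}(x)$ between
$N(x;d,1)$ and $N(x;d,d-1)$, for $d=3$ and $d=4$. This settles the two races
with equal moduli. In Section \ref{functional} we show that $N(x;d,1)$ and
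$M_{h_d}(x)$ satisfy opposite functional inequalities, whose main term has the
same form for both moduli. The remaining terms are bounded by small multiples
of $x$ in Section \ref{effective}. In Section \ref{final} we deduce that, in
the two races with different moduli, a lead of a single integer sustains
itself.

The tools are classical. For $d=4$ the second identity of Lemma \ref{conv} is,
apart from the Euler factors at $2$ and $3$, the one in
\cite[Exercise 1]{survey}. Weighting by $\log n$, as in (\ref{cheb}) below,
goes back to Chebyshev and is basic to \cite{wirsing} and \cite{moree}. The
identity $(\chi\Lambda)*\chi=\chi\log$ is familiar from Mertens' work on
primes in progressions \cite{mertens}. Lemma \ref{psi} is well known, and we
prove it by the method of Gelfond, Schnirelman and Nair, cf.\ \cite{nair}.
What seems to be new is the use of the convolution identity as an inequality
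between counting functions, together with the induction that links the two
moduli.

\section{Notation}
As in \cite{moree} we write $M_f(x)=\sum_{n\le x}f(n)$. If $*$ denotes
Dirichlet convolution, then
\begin{equation}\label{sum}
M_{f*g}(x)=\sum_{m\le x}f(m)M_g(x/m).
\end{equation}
The letter $p$ is reserved for primes, $\Lambda$ is the von Mangoldt function,
$\psi=M_{\Lambda}$, and $\log^+y=\max\{0,\log y\}$. We put
$\Lambda_0(n)=\Lambda(n)$ if $(n,6)=1$ and $\Lambda_0(n)=0$ otherwise.

Throughout, $d\in\{3,4\}$. Let $\chi_d$ be the character \emph{modulo $12$}
such that, for $(n,6)=1$, we have $\chi_d(n)=\pm1$ according as
$n\equiv\pm1\pmod d$. In particular $\chi_d(2)=\chi_d(3)=0$. Put
$$S_d(y)=\sum_{n\le y}\chi_d(n),\qquad T_d(y)=\sum_{n\le y}\chi_d(n)\log n.$$
The function $S_d$ has period $12$ and takes the following values.
\begin{equation}\label{values}
\begin{array}{c|cccc}
y&[1,5)&[5,7)&[7,11)&[11,13)\\ \hline
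S_3(y)&1&0&1&0\\
S_4(y)&1&2&1&0
\end{array}
\end{equation}
Let $P_d^{\pm}$ be the set of primes with $\chi_d(p)=\pm1$, and put
$$r_3=2,\qquad r_4=9.$$
We need the characteristic functions of four sets, each of which contains $1$:
\begin{itemize}
\item[$g_d$:] the semigroup generated by $P_d^+$;
\item[$h_d$:] the semigroup generated by $r_d$, by $P_d^+$ and by the squares
of the primes in $P_d^-$;
\item[$u_d$:] the products of distinct primes from $P_d^-$;
\item[$v_d$:] the semigroup generated by $r_d$ and $P_d^-$.
\end{itemize}
All four functions are multiplicative, and $M_{g_d}(x)=N(x;d,1)$.

\section{Relating $N(x;d,1)$ to $N(x;d,d-1)$}\label{same}
\begin{Lem}\label{conv}
We have $g_d=u_d*\chi_d$ and $h_d=v_d*\chi_d$. Moreover, for every $x$,
$$N(x;d,1)\le M_{h_d}(x)\le N(x;d,d-1).$$
\end{Lem}
{\it Proof}. We compare Euler factors, writing $z=p^{-s}$. If $p\in P_d^-$,
the two identities read
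$$1=(1+z)(1+z)^{-1}\quad\mbox{and}\quad(1-z^2)^{-1}=(1-z)^{-1}(1+z)^{-1}.$$
If $p\in P_d^+$, both sides of each identity have the factor $(1-z)^{-1}$. If
$p$ is $2$ or $3$, then $\chi_d$, $g_d$ and $u_d$ have the factor $1$, while
$h_d$ and $v_d$ have the same factor.

The first inequality holds because $g_d\le h_d$. By (\ref{sum}),
$$M_{h_d}(x)=\sum_{m\le x}v_d(m)S_d(x/m).$$
Since $S_3\le1$, this gives $M_{h_3}(x)\le M_{v_3}(x)=N(x;3,2)$. Since
$S_4\le2$, and $S_4(y)\le1$ for $y<3$, it also gives
$$M_{h_4}(x)\le M_{v_4}(x)+M_{v_4}(x/3)=N(x;4,3),$$
where the two terms count the integers in which the exponent of $3$ is even
and odd, respectively. \qed

\section{Two functional inequalities}\label{functional}
For a step function $F$ and $x\ge1$ put
$$I(F;x)=2\int_1^x F(t)\,\frac{dt}{t}+\sum_{n\le x}\Lambda_0(n)F(x/n).$$
This expression is linear in $F$ and does not involve $d$. Furthermore put
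$$R_d(y)=-T_d(y)-2\log r_d\sum_{k\ge1}S_d(y/r_d^k),$$
$$U_d(x)=\sum_{m\le x}u_d(m)T_d(x/m),\qquad
V_d(x)=\sum_{m\le x}v_d(m)R_d(x/m).$$

\begin{Lem}\label{ineq}
For $x\ge1$ we have
\begin{align*}
2M_{g_d}(x)\log x&\le I(M_{g_d};x)+U_d(x),\\
2M_{h_d}(x)\log x&\ge I(M_{h_d};x)-V_d(x).
\end{align*}
\end{Lem}
{\it Proof}. Let $f$ be $g_d$ or $h_d$. The generators of the corresponding
semigroup are pairwise coprime. Put $\Lambda_f(n)=\log q$ if $n=q^k$ with $q$
a generator and $k\ge1$, and $\Lambda_f(n)=0$ otherwise. Factoring into
generators shows that $f\log=\Lambda_f*f$. On writing
$\log x=\log(x/n)+\log n$ we obtain
\begin{equation}\label{cheb}
M_f(x)\log x=\int_1^xM_f(t)\,\frac{dt}{t}+\sum_{n\le x}\Lambda_f(n)M_f(x/n).
\end{equation}
Let $\rho_d$ be the characteristic function of $\{r_d^k:k\ge1\}$. We have the
pointwise inequalities
\begin{equation}\label{pointwise}
2\Lambda_{g_d}\le\Lambda_0+\chi_d\Lambda,\qquad
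2\Lambda_{h_d}\ge\Lambda_0+\chi_d\Lambda+(2\log r_d)\rho_d.
\end{equation}
Indeed, both are equalities except at the even powers of the primes
$p\in P_d^-$, where they read $0\le2\log p$ and $4\log p\ge2\log p$.

Now multiply (\ref{cheb}) by $2$ and insert (\ref{pointwise}), which is
allowed since $M_f\ge0$. The integral and the terms with $\Lambda_0$ give
$I(M_f;x)$. As $\chi_d$ is completely multiplicative, we have
$(\chi_d\Lambda)*\chi_d=\chi_d\log$, and so Lemma \ref{conv} yields
\begin{align*}
(\chi_d\Lambda)*g_d&=u_d*(\chi_d\log),\\
\bigl(\chi_d\Lambda+(2\log r_d)\rho_d\bigr)*h_d
&=v_d*\bigl(\chi_d\log{}+(2\log r_d)\,\rho_d*\chi_d\bigr).
\end{align*}
By (\ref{sum}) the remaining terms therefore add up to $U_d(x)$ if $f=g_d$,
and to $-V_d(x)$ if $f=h_d$. \qed

\section{Effective estimates for $U_d$, $V_d$ and $\psi$}\label{effective}
In the next lemma we use only that $u_d$ and $v_d$ take values in $\{0,1\}$,
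that $u_d$ is supported on integers coprime to $6$, and that $v_4$ is
supported on odd integers.

\begin{Lem}\label{errors}
For $x\ge1$ we have
$$U_3(x)+V_4(x)\le0.056x+0.6\quad\mbox{and}\quad U_4(x)+V_3(x)\le0.27x+1.1.$$
\end{Lem}
{\it Proof}. Let $z>0$. At most $(z+2)/3$ positive integers up to $z$ are
coprime to $6$. The function $t\mapsto\log^+(z/t)$ is non-increasing and
convex on $(0,\infty)$, with integral $z$. Its value at an integer $m\ge1$ is
thus at most its mean over $[m-1,m]$, and also at most its mean over
$[m-1,m+1]$. Hence
\begin{equation}\label{logs}
\sum_{m\ge1}\log^+\frac zm\le z,\qquad
\sum_{m\ge1,\ m\ {\rm odd}}\log^+\frac zm\le\frac z2.
\end{equation}

Put $a_i=\log\frac{6i+1}{6i-1}$ and $c=a_1=\log\frac75$. The $a_i$ are positive
and decreasing, so for $j\ge0$ we have
$$T_3(6j+1)=\sum_{i=1}^ja_i\ge0,\qquad
T_4(6j+1)=\sum_{i=1}^j(-1)^ia_i\in[-c,0].$$
For $6j+1\le y<6j+7$ the sum $T_d(y)$ has at most one further non-zero term,
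namely $\chi_d(6j+5)\log(6j+5)$ when $y\ge6j+5$. This term is negative if
$d=3$. For these $y$ we infer that
\begin{equation}\label{tbounds}
-\log y\le T_3(y)\le\sum_{i=1}^ja_i,\qquad -c-\log y\le T_4(y)\le\log y.
\end{equation}

\noindent{\it The sum $U_3$}. We have $T_3(y)\le0$ for $y<7$. The concavity of
the logarithm gives $a_i\le\frac13\log\frac{6i+1}{6i-5}$. Using this for
$i\ge2$, we find that $T_3(y)\le c+\frac13\log(y/7)$ for $y\ge7$. Summing over
the $m\le x/7$ coprime to $6$ and using (\ref{logs}), we get
$$U_3(x)\le\frac c3\left(\frac x7+2\right)+\frac x{42}.$$

\noindent{\it The sum $U_4$}. We have $T_4(y)=0$ for $y<5$, and
$T_4(y)\le\log5+\log(y/5)$ for $y\ge5$. In the same way we get
$$U_4(x)\le\frac{\log5}3\left(\frac x5+2\right)+\frac x{10}.$$

\noindent{\it The sum $V_3$}. Recall from (\ref{values}) that $S_d\ge0$. For
$y<5$ we have $T_3(y)=0$ and so $R_3(y)\le0$. For $y\ge5$ two of the numbers
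$y/2^k$, $k\ge1$, lie in $[1,4)$, where $S_3=1$. Then
$R_3(y)\le\log y-4\log2$ by (\ref{tbounds}). Thus $R_3(y)\le\log^+(y/16)$ in
both cases, and
$$V_3(x)\le\frac x{16}.$$

\noindent{\it The sum $V_4$}. We have $R_4(y)\le0$ for $y<7$ and $R_4(y)=c$
for $7\le y<9$. For $y\ge9$ one of the numbers $y/9^k$, $k\ge1$, lies in
$[1,9)$, where $S_4\ge1$. Then $R_4(y)\le c+\log y-\log81\le\log^+(y/50)$ by
(\ref{tbounds}). There are at most $x/63+1$ odd integers in $(x/9,x/7]$, and so
$$V_4(x)\le c\left(\frac x{63}+1\right)+\frac x{100}.$$

The lemma follows on adding these bounds in pairs and using $c<0.34$ and
$\log5<1.61$. \qed

\begin{Lem}\label{psi}
For $z\ge1$ we have $\psi(z)\ge(z-2)\log2$.
\end{Lem}
{\it Proof}. Put $n=\lfloor z\rfloor$ and
$L={\rm lcm}(1,\ldots,n)=e^{\psi(z)}$. By the binomial theorem,
$$1=\sum_{k=0}^{n-1}\binom{n-1}{k}\int_0^1t^k(1-t)^{n-1-k}\,dt.$$
Each integrand is a polynomial of degree $n-1$ with integer coefficients, so
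each integral is a positive integer multiple of $1/L$. Hence $L\ge2^{n-1}$.
\qed

\section{The proof of Theorem \ref{main}}\label{final}
The races with different moduli are decided by the following sharper result.

\begin{Thm}\label{sharper}
Let $\{d,d'\}=\{3,4\}$. Then $M_{h_{d'}}(x)\ge N(x;d,1)$ for every $x$, with
strict inequality for $x\ge r_{d'}$.
\end{Thm}
{\it Proof}. Put $r=r_{d'}$ and $D(x)=M_{h_{d'}}(x)-M_{g_d}(x)$. Note that
$D(x)$ is an integer which depends only on $\lfloor x\rfloor$. Put $x_0=100$
if $d=3$, and $x_0=36$ if $d=4$.

In each of the tables below, the upper row lists all $n<x_0$ with $g_d(n)=1$,
and the lower row lists the first few $n$ with $h_{d'}(n)=1$.
$$\begin{array}{c|*{15}{r}}
g_3& &1&7&13&19&31&37&43&49&61&67&73&79&91&97\\ \hline
h_4&1&5&9&13&17&25&29&37&41&45&49&53&61&65&73
\end{array}$$
$$\begin{array}{c|*{7}{r}}
g_4& &1&5&13&17&25&29\\ \hline
h_3&1&2&4&7&8&13&14
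\end{array}$$
We read off that $D(x)\ge0$ for $x<r$. Every lower entry is at most $r$ or at
most the entry above it, and the lower row has one entry to spare. Hence
$D(x)\ge1$ for $r\le x<x_0$.

Now let $x\ge x_0$ be an integer, and suppose that $D(t)\ge1$ for $r\le t<x$.
As $\Lambda_0(1)=0$, the quantity $I(D;x)$ depends only on the values $D(t)$
with $t<x$, and these are all non-negative. Therefore
$$I(D;x)\ge2\log\frac xr+\sum_{n\le x/r}\Lambda_0(n)\ge\psi(x/r),$$
because the powers of $2$ and the powers of $3$ each contribute at most
$\log(x/r)$ to $\psi(x/r)$. We subtract the first inequality of Lemma
\ref{ineq}, taken for $d$, from the second, taken for $d'$. With Lemma
\ref{psi} this gives
$$2D(x)\log x\ge\left(\frac xr-2\right)\log2-U_d(x)-V_{d'}(x).$$
By Lemma \ref{errors} and $0.693<\log2<0.7$, the right hand side is at least
\begin{align*}
(0.077x-1.4)-(0.056x+0.6)&=0.021x-2&&\mbox{if }d=3,\ r=9,\\
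(0.34x-1.4)-(0.27x+1.1)&=0.07x-2.5&&\mbox{if }d=4,\ r=2.
\end{align*}
In both cases this is positive, since $x\ge x_0$. Thus $D(x)>0$. As $D(x)$ is
an integer, we have $D(x)\ge1$, which completes the induction. \qed

\medskip
\noindent{\it Proof of Theorem} \ref{main}. For all $d,d'\in\{3,4\}$ and every
$x$ we have
$$N(x;d,1)\le M_{h_{d'}}(x)\le N(x;d',d'-1).$$
The first inequality is part of Lemma \ref{conv} if $d=d'$, and is Theorem
\ref{sharper} otherwise. The second is part of Lemma \ref{conv}. \qed

\end{document}
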